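\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}

\title{Minimum number of distinct eigenvalues of generalized Johnson graphs and Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fallat, Gupta, Herman and Parenteau proved that every Johnson graph $J(n,d)$ allows two distinct eigenvalues, and asked about the other graphs in the Johnson scheme. We prove that the distance-$j$ graph of $J(n,d)$ allows at most three distinct eigenvalues if $j$ is even, and at most five if $j$ is odd and $n\geq 2d+3$. The bound three is attained, and it fails in general for each odd $j\geq3$. Every Kneser graph allows at most five. Two eigenvalues suffice for all powers of Johnson graphs and, with at most two exceptions, for their complements. We also disprove, in every dimension, the conjecture of the same authors on Hamming graphs, and we construct a signing of $H(d,4)$ with four distinct eigenvalues for every $d$.
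\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple graph. We write $\cS(G)$ for the set of real symmetric matrices indexed by $V(G)$ whose non-zero off-diagonal entries lie exactly at the edges of $G$. The diagonal is unrestricted. If $q(M)$ is the number of distinct eigenvalues of $M$, then the \emph{minimum number of distinct eigenvalues} of $G$ is
\[
q(G):=\min\{q(M)\mid M\in\cS(G)\}.
\]
Minimizing over Hermitian matrices with this pattern gives $q_\C(G)$. Minimizing over \emph{signed adjacency matrices}, which have zero diagonal and entries $\pm1$ at the edges, gives $\dot q(G)$. Thus $2\leq q_\C(G)\leq q(G)\leq\dot q(G)$ whenever $G$ has an edge. See \cite{ahmadi} for basic results. A well-known example with $\dot q(G)=2$ is the hypercube, whose signing is the key to Huang's proof of the Sensitivity Conjecture \cite{huang}.

Let $n\geq 2d$. For $d$-subsets $S,T$ of $[n]:=\{1,\ldots,n\}$, put $\partial(S,T):=|S\setminus T|$. Given $L\subseteq[d]$, the graph $J(n,d,L)$ has the $d$-subsets as vertices, with $S$ and $T$ adjacent when $\partial(S,T)\in L$. These are the graphs in the \emph{Johnson scheme}. For $L=\{j\}$ we get the \emph{generalized Johnson graph} $J(n,d,j)$. The cases $j=1$ and $j=d$ are the \emph{Johnson graph} $J(n,d)$ and the \emph{Kneser graph} $K(n,d)$. The adjacency matrix shows that $q(J(n,d,L))\leq d+1$.

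The main theorem of Fallat, Gupta, Herman and Parenteau \cite[Theorem 24]{FGHP} states that $q(J(n,d))=\dot q(J(n,d))=2$. They also proved that $q(\overline{J(3d-2,d)})=2$. They asked for $q$ on the rest of the scheme, and in particular on Kneser graphs and complements of Johnson graphs \cite[Section 7]{FGHP}. Paul \cite{paul} has since obtained their signing from the action of the symmetric group on an exterior power. Hu and Tang \cite{HT} extended their minimum rank formula to the powers $J(n,d,[b])$, using exterior powers, interpolation and a genericity argument. To our knowledge, no upper bound below $d+1$ was known for $q(J(n,d,j))$ in general.

We replace $d+1$ by an absolute constant. Theorem \ref{thm:interval} treats every interval $L=\{a,\ldots,b\}$. It gives $q=2$ if $a=1$, $q\leq3$ if $a$ is even, and $q_\C\leq3$ in all cases. The matrices are weighted in general, and the signing of \cite{FGHP} is the first case of the construction. Theorem \ref{thm:odd} gives $q(J(n,d,j))\leq5$ for odd $j$, provided that $n\geq2d+3$, or $n>4j$, or $j=d$. Theorem \ref{thm:sharp} shows that the bound three is best possible and that the parity condition attached to it is needed. Theorem \ref{thm:dense} determines $q(\overline{J(n,d)})$ for all $(n,d)\neq(6,2)$. It also gives $q(J(n,d,L))=2$ for every $L$ containing $d$ once $n\geq2d(d+1)$.

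The \emph{Hamming graph} $H(d,n)$ is the Cartesian product of $d$ copies of $K_n$. It was suggested in \cite{FGHP} that $q(H(d,n))=d+1$ for all $n\geq3$, and \cite[Conjecture 1]{FGHP} was proposed as a route to this formula. Theorem \ref{thm:hamming} shows that the conjecture fails for every $d\geq3$ and that $q(H(d,4))\leq4$ for all $d$. It also shows that the formula is correct when $n$ is large in terms of $d$.

Section \ref{sec:prelim} collects the tools we need. Section \ref{sec:general} gives a sufficient condition for $q(G)=2$ in a general graph. The results on the Johnson scheme are stated in Section \ref{sec:johnson} and proved in Section \ref{sec:proofs}, with consequences in Section \ref{sec:anc}. Section \ref{sec:hamming} deals with Hamming graphs, and Section \ref{sec:summary} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}
Given a matrix $M$ with the pattern of $G$, the \emph{weight} of a walk is the product of the entries of $M$ along it. If $u$ and $v$ are at distance $h$, then $M^h(u,v)$ is the sum of the weights of the shortest paths between them. The following fact is standard (see \cite{ahmadi,FGHP}).

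\begin{lemma}\label{lem:walk}
Let $M$ be a Hermitian matrix with the pattern of $G$, and let $u,v$ be at distance $h$. If $q(M)\leq h$, then $M^h(u,v)=0$.
\end{lemma}
\begin{proof}
The matrix $M^h$ is a linear combination of $I,M,\ldots,M^{h-1}$, and these vanish at $(u,v)$.
\end{proof}

Consider finitely many real analytic functions on a connected real analytic manifold, such as $SO(n)$ or a product of Grassmannians. If none of them is identically zero, then they are all non-zero at some common point. We refer to this fact as \emph{genericity}.

Our constructions use the exterior algebra $\Lambda=\bigoplus_d\Lambda^d$ of $\C^n$, which Karasev \cite{karasev} used to interpret the signing of the hypercube. An orthonormal basis $u_1,\ldots,u_n$ of $\C^n$ gives an orthonormal basis of $\Lambda$, consisting of the wedge products $u_S$ for $S\subseteq[n]$. Matrices are written in the basis $(e_S)$ obtained from the standard basis. Let $\eps(u)$ be the operator $\xi\mapsto u\wedge\xi$, and let $\iota(u)$ be its adjoint. Then
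\[
\eps(u)\eps(v)+\eps(v)\eps(u)=0,\qquad \iota(u)\eps(v)+\eps(v)\iota(u)=(u^*v)I.
\]
In particular, if $u\perp v$, then $\eps(u)$ and $\iota(u)$ anticommute with $\eps(v)$ and $\iota(v)$. Put $\gamma(u):=\eps(u)+\iota(u)$ and $\nu(u):=\eps(u)\iota(u)$. For every orthonormal basis,
\begin{equation}\label{eq:basis}
\gamma(u_i)u_S=\pm u_{S\triangle\{i\}},\qquad
\nu(u_i)u_S=\begin{cases}u_S,&\text{if }i\in S,\\0,&\text{otherwise.}\end{cases}
\end{equation}
For a subspace $A\subseteq\C^n$, let $N_A$ be the sum of $\nu(u)$ over an orthonormal basis of $A$. It does not depend on the basis, and its eigenvalues lie in $\{0,\ldots,\dim A\}$. If $A\perp B$, then $N_A$ and $N_B$ commute and $N_{A\oplus B}=N_A+N_B$. On $\Lambda^d$ we have $N_{\C^n}=dI$.

We identify a subspace $U\subseteq\R^n$ with its complexification. Let $u_1,\ldots,u_m$ be a real orthonormal basis of $U$. For an $m$-subset $K$ of $[n]$, let $p_K$ be the minor of $[u_1\cdots u_m]$ on the rows $K$. We call $U$ \emph{uniform} if every $p_K$ is non-zero. In that case $U^\perp$ is also uniform, since complementary minors of an orthogonal matrix agree up to sign. Define
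\[
\Gamma_U:=\gamma(u_1)\cdots\gamma(u_m),
\]
and let $Y_U$ be the principal submatrix of the real matrix $\Gamma_U$ indexed by the $d$-subsets.

\begin{lemma}\label{lem:star}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $\Gamma_U(S,T)=\pm p_{S\triangle T}$ if $|S\triangle T|=m$, and $\Gamma_U(S,T)=0$ otherwise.
\item[(ii)] Let $m=2j$, and let $\Pi$ be the orthogonal projection of $\Lambda^d$ onto the eigenspace $N_U=j$. Then $Y_U=\Gamma_U\Pi$, $Y_U^T=(-1)^jY_U$ and $Y_U^TY_U=\Pi$.
\item[(iii)] Let $m$ be even, and let $A$ be a complex subspace of $U$ with complex conjugate $\bar A$. Then $Y_UN_A=((\dim A)I-N_{\bar A})Y_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $\gamma(u_i)$ anticommute, so $\Gamma_U$ equals its antisymmetrization, which is an alternating multilinear function of $u_1,\ldots,u_m$. Hence $\Gamma_U=\sum_Kp_K\prod_{x\in K}\gamma(e_x)$. Now apply \eqref{eq:basis} to the standard basis.

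(ii) Extend the $u_i$ to an orthonormal basis of $\R^n$. Then $\Gamma_Uu_S=\pm u_{S\triangle[2j]}$, and this has the same degree as $u_S$ exactly when $|S\cap[2j]|=j$. This gives the first and third identities. The second holds because reversing $2j$ anticommuting factors produces the sign $(-1)^{j(2j-1)}$.

(iii) Since $\gamma(u_i)\eps(u_i)=\iota(u_i)\gamma(u_i)$ and $m-1$ is odd, we have $\Gamma_U\eps(u_i)=-\iota(u_i)\Gamma_U$. By linearity, $\Gamma_U\eps(u)=-\iota(\bar u)\Gamma_U$ for every complex $u\in U$. In the same way, $\Gamma_U\iota(u)=-\eps(\bar u)\Gamma_U$. Thus $\Gamma_U\nu(u)=(I-\nu(\bar u))\Gamma_U$ for unit vectors $u\in U$. Sum over an orthonormal basis of $A$, and note that $N_A$ and $N_{\bar A}$ preserve degrees.
\end{proof}

\section{General graphs}\label{sec:general}
In this section we prove a criterion for $q(G)=2$ that applies to dense graphs. The last step of its proof is the matrix liberation argument of Barrett et al.\ \cite{liberation}, which we include in the form needed here.

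\begin{theorem}\label{thm:cliques}
Suppose $V(G)$ is partitioned into cliques $B_1,\ldots,B_s$, each of size at least two. Suppose that, for all $i\neq l$, every vertex of $B_l$ is adjacent to at least half of $B_i$, and some vertex of $B_l$ is adjacent to more than half of $B_i$. Then $q(G)=2$.
\end{theorem}
\begin{proof}
Let $\mathcal I_i$ be the set of symmetric orthogonal matrices indexed by $B_i$ with trace $0$ or $1$. This is a Grassmannian. No off-diagonal entry vanishes identically on it, as permutation matrices show.

Fix $i\neq l$ and a position $f\in B_i\times B_l$. Let $F\subseteq B_i\times B_l$ consist of $f$ and all non-adjacent pairs. We claim that there are $X\in\mathcal I_i$ and $X'\in\mathcal I_l$ such that no non-zero matrix $C$ supported on $F$ satisfies $XC=CX'$.

Put $m=|B_i|$, and let $F_y\subseteq B_i$ be the part of $F$ in column $y$. Let $y_0$ be the column of $f$. Choose $y_1\neq y_0$ so that one of $y_0,y_1$ is adjacent to more than half of $B_i$. Then $|F_{y_0}|+|F_{y_1}|\leq m$, and $|F_y|\leq m/2$ for all other $y$. Let $y\mapsto y'$ be an involution of $B_l$ that swaps $y_0$ and $y_1$ and has at most one fixed point, and let $X'$ be its permutation matrix. Then $|F_y|+|F_{y'}|\leq m$ for all $y$. The equation $XC=CX'$ says that the columns of $C$ satisfy $XC_y=C_{y'}$.

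Suppose $y\neq y'$. Then $F_y\cap F_{y'}$ can be matched into $B_i\setminus(F_y\cup F_{y'})$. Let $X\in\mathcal I_i$ swap the matched coordinates and have suitable diagonal entries $\pm1$ elsewhere. Then $XC_y$ is supported outside $F_{y'}$, so $XC_y=C_{y'}$ forces $C_y=C_{y'}=0$. If $y=y'$, a diagonal $X\in\mathcal I_i$ equal to $-1$ on $F_y$ has the same effect. For each $y$, this property of $X$ is the injectivity of a linear map, and so is ensured by the non-vanishing of a minor. By genericity, a single $X$ works for all $y$. This proves the claim.

By genericity again, we can choose $X_i\in\mathcal I_i$ with no zero off-diagonal entries so that $(X_i,X_l)$ satisfies the claim for all $i$, $l$ and $f$. Let $M=X_1\oplus\cdots\oplus X_s$. For a pair $g$ of distinct vertices, define the linear functional $\lambda_g(K):=(KM-MK)(g)$ on real skew-symmetric matrices $K$. Let $f$ be an edge between two different cliques. Then the $\lambda_g$ with $g\in E(\overline G)\cup\{f\}$ are linearly independent. Indeed, a dependence gives a non-zero symmetric matrix $C$, supported on these pairs, with $\trace(K(MC-CM))=0$ for all $K$. As $MC-CM$ is skew-symmetric, it is zero. The blocks of $C$ then satisfy $X_iC_{il}=C_{il}X_l$, so $C=0$, a contradiction.

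By the implicit function theorem, the matrices $K$ for which $M(K):=\exp(K)M\exp(-K)$ vanishes on $E(\overline G)$ form a manifold near $0$. None of the functionals $\lambda_f$ above vanishes on its tangent space at $0$. Choose a curve $K(t)$ in this manifold with $K(0)=0$ and $\lambda_f(K'(0))\neq0$ for all these $f$. For small $t\neq0$ we have $M(K(t))\in\cS(G)$ and $M(K(t))^2=I$.
\end{proof}

\section{The Johnson scheme}\label{sec:johnson}
Throughout this section $n\geq2d$, and $[a,b]:=\{a,\ldots,b\}$. We first state the four main results.

\begin{theorem}\label{thm:interval}
Let $1\leq a\leq b\leq d$ and $G=J(n,d,[a,b])$. Then the following hold.
\begin{enumerate}
\item[(i)] If $a=1$, then $q(G)=2$.
\item[(ii)] If $a$ is even, then $q(G)\leq3$.
\item[(iii)] In all cases, $q_\C(G)\leq3$.
\end{enumerate}
In particular, $q(J(n,d,j))\leq3$ for every even $j$.
\end{theorem}

\begin{theorem}\label{thm:odd}
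Let $j\leq d$ be odd. If $n\geq2d+3$, or $n>4j$, or $j=d$, then $q(J(n,d,j))\leq5$. If $n\geq2d+3$ and $d<2j<n-d$, then $q(J(n,d,j))\leq3$.
\end{theorem}

The next theorem shows that the constant and the parity condition in Theorem \ref{thm:interval}(ii) are both needed. The case $d=3$ of its second part appears in \cite[Table 1]{FGHP}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $2d<n<3d$, then $q_\C(K(n,d))=3$. If moreover $d$ is even, then $q(K(n,d))=3$.
\item[(ii)] If $d\geq3$ is odd, then $q(K(2d+1,d))\geq4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] If $n\geq2d(d+1)$ and $d\in L\subseteq[d]$, then $q(J(n,d,L))=2$.
\item[(ii)] If $(n,d)\notin\{(5,2),(6,2)\}$, then $q(\overline{J(n,d)})=2$.
\end{enumerate}
\end{theorem}

The pair $(5,2)$ is a true exception, since it gives the Petersen graph, which has $q=3$.

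\subsection{Proofs of the main results}\label{sec:proofs}
We prove four lemmas and then deduce the theorems. The first lemma is the basic construction.

\begin{lemma}\label{lem:interval}
Let $0\leq a\leq b\leq d$. There is a real matrix $X$, indexed by the $d$-subsets, such that $X^T=(-1)^aX$, the matrix $X^TX$ is a projection, and
\[
X(S,T)\neq0\quad\text{if and only if}\quad a\leq\partial(S,T)\leq b.
\]
If $a=0$, then $X$ itself is a projection.
\end{lemma}
\begin{proof}
Put $r=b-a$. Let $u_1,\ldots,u_{2a},v_1,\ldots,v_r$ be the first $a+b$ columns of a matrix in $SO(n)$. Let $U$ be the span of the $u_i$, and let $V$ be the span of all these columns. On $\Lambda^d$, define
\[
X:=Y_U\,\nu(v_1)\cdots\nu(v_r),
\]
where $Y_U=I$ if $a=0$. The factors commute, so the algebraic assertions follow from Lemma \ref{lem:star}(ii).

Let $h=\partial(S,T)$. Since $\nu(v_i)=\gamma(v_i)\iota(v_i)$, the matrix $X$ is a principal submatrix of $\pm\Gamma_V\,\iota(v_1)\cdots\iota(v_r)$. The vector $\iota(v_1)\cdots\iota(v_r)e_T$ is a combination of the vectors $e_{T\setminus R}$ with $R\subseteq T$ and $|R|=r$. If $X(S,T)\neq0$, then Lemma \ref{lem:star}(i) gives such an $R$ with
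\[
2a+r=|S\triangle(T\setminus R)|=2h+2|R\cap S|-r.
\]
Hence $h=b-|R\cap S|\in[a,b]$.

Conversely, suppose $h\in[a,b]$. Write $S\setminus T=\{x_1,\ldots,x_h\}$ and $T\setminus S=\{y_1,\ldots,y_h\}$. Let $U$ be spanned by the $e_{x_i}$ and $e_{y_i}$ with $i\leq a$. For $v_1,\ldots,v_r$ take the vectors $(e_{x_i}+e_{y_i})/\sqrt2$ with $a<i\leq h$, together with $b-h$ vectors $e_z$ with $z\in S\cap T$. Up to the sign of one vector, this is an admissible choice. The factors of $X$ now act on disjoint sets of coordinates, and $X(S,T)=\pm2^{a-h}$. Thus $X(S,T)$ is not identically zero on $SO(n)$, and genericity completes the proof.
\end{proof}

If $a=0$, $b=1$ and $v_1$ is the normalized all-ones vector, then $nX-dI$ is the signed Johnson matrix of \cite{FGHP}. For odd $a$, the matrix $X$ is skew-symmetric. To obtain a real symmetric matrix, we will add two diagonal conjugates of $\pm\ii X$. The next lemma places them so that they interact very little.

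\begin{lemma}\label{lem:frame}
Let $n\geq3$ and $1\leq k\leq n/2$. There are a uniform $k$-dimensional subspace $R\subseteq\R^n$ and a unitary matrix $Z=\diag(z_1,\ldots,z_n)$ with the following properties.
\begin{enumerate}
\item[(i)] The products $z_S:=\prod_{x\in S}z_x$, for $S\subseteq[n]$, are distinct.
\item[(ii)] $\dim(ZR\cap\bar ZR)\geq k-1$.
\item[(iii)] If $2k<n$, then $ZR\perp R$. If $2k=n$, then some $(k-1)$-dimensional subspace of $ZR$ is orthogonal to $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\phi_x=\pi/2^x$ and $L_m=\{-(m-1),-(m-3),\ldots,m-1\}$. For $m\leq n$, let $T_m$ be the span of the vectors $(\exp(\ii l\phi_x))_{x\in[n]}$ with $l\in L_m$. It is closed under conjugation, so it is a real subspace. It is uniform of dimension $m$, because its maximal minors are non-zero multiples of Vandermonde determinants in the distinct numbers $\exp(2\ii\phi_x)$.

Let $h=\lfloor(n-1)/2\rfloor$. The subspace $T_{2h}^\perp$ is non-zero and uniform, so it contains a real vector $c$ with no zero entries. Define $w_x=\sqrt{|c_x|}$ and $z_x=\operatorname{sgn}(c_x)\exp(\ii\phi_x)$. Then
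\begin{equation}\label{eq:moments}
w^TZ^lw=\sum_xc_x\exp(\ii l\phi_x)=0\qquad\text{for odd $l$ with }|l|\leq2h-1.
\end{equation}
Let $R$ be the span of the vectors $Z^lw$ with $l\in L_k$. It is the image of $T_k$ under an invertible real diagonal matrix, so it is real and uniform.

The sums $\sum_{x\in S}\phi_x$ are distinct and lie in $[0,\pi)$, so the numbers $z_S^2$ are distinct. This gives (i). The vectors $Z^lw$ with $l\in L_{k-1}$ span a $(k-1)$-dimensional subspace $A$ of $ZR\cap\bar ZR$, which gives (ii). If $2k<n$, then $h\geq k$, and \eqref{eq:moments} gives $ZR\perp R$. If $2k=n$, then $h=k-1$, and \eqref{eq:moments} gives $A\perp R$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $j\leq d$ be odd and $G=J(n,d,j)$.
\begin{enumerate}
\item[(i)] If $n>4j$, then $q(G)\leq5$. If also $d<2j$, then $q(G)\leq3$.
\item[(ii)] If $n=4j\geq2d+3$, then $q(G)\leq3$.
\item[(iii)] If $2d+2\leq n<4j$, then $q(G)\leq5$. If also $2j<n-d$, then $q(G)\leq3$.
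\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:frame} with $k=\min\{2j,n-2j\}$. Put $U=R$ in (i) and (ii), and $U=R^\perp$ in (iii). Then $U$ is uniform of dimension $2j$. Let $\Delta=\diag(z_S)$ be the unitary operator induced by $Z$ on $\Lambda^d$, and consider the Hermitian matrices
\[
H_1:=\ii Y_U,\qquad H_2:=-\Delta H_1\Delta^*.
\]
Choose $D=\diag(\delta_S)$ with $D^2=\Delta$. The Hermitian matrix $M:=D^*(H_1+H_2)D$ has the real entries
\[
M(S,T)=2\operatorname{Im}(\delta_S\bar\delta_T)\,Y_U(S,T).
\]
By Lemma \ref{lem:frame}(i), $\delta_S\bar\delta_T\neq\pm1$ for $S\neq T$. Hence $M\in\cS(G)$ by Lemma \ref{lem:star}(i), and it remains to count the eigenvalues of $H_1+H_2$.

By Lemma \ref{lem:star}(ii), $\Pi_1:=H_1^2$ and $\Pi_2:=H_2^2$ are the projections onto the eigenspaces $N_U=j$ and $N_{ZU}=j$. If $\Pi_1\Pi_2=0$, then $H_1H_2=H_2H_1=0$, and the eigenvalues of $H_1+H_2$ lie in $\{0,\pm1\}$.

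(i) The operator $H_1=\ii\Gamma_U\Pi_1$ is an even polynomial in the $\eps(u)$ and $\iota(u)$ with $u\in U$. The same is true of $H_2$ with $ZU$ in place of $U$. As $ZU\perp U$, the two operators commute. Thus the eigenvalues of their sum lie in $\{0,\pm1,\pm2\}$. Since $N_U+N_{ZU}\leq d$ on $\Lambda^d$, we have $\Pi_1\Pi_2=0$ if $d<2j$.

(ii) Here $d\leq2j-2$. Let $A\subseteq ZU$ have dimension $2j-1$ and be orthogonal to $U$. Then $N_A$ commutes with $\Pi_1$ and $\Pi_2$. Its eigenvalues are at most $d-j\leq j-2$ on the range of $\Pi_1$, and at least $j-1$ on the range of $\Pi_2$. Hence $\Pi_1\Pi_2=0$.

(iii) Put $t=d-j$. Now $k=n-2j$, and $\Pi_1$ and $\Pi_2$ project onto the eigenspaces $N_R=t$ and $N_{ZR}=t$. They commute because $ZR\perp R$. Let $\cE$ be the range of $\Pi_1\Pi_2$. The subspace $B=(R\oplus ZR)^\perp$ has dimension $4j-n$, and $N_B=2j-d$ on $\cE$. So $\cE=0$ if $2j<n-d$, which proves the second assertion.

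For the first assertion, we show that $H_1\cE\perp\cE$. Since $ZR\subseteq U$, Lemma \ref{lem:star}(iii) shows that $H_1\cE$ lies in the eigenspace $N_{\bar ZR}=k-t$. Let $A=ZR\cap\bar ZR$. By Lemma \ref{lem:frame}(ii), the eigenvalues of $N_A$ on that eigenspace are at least $k-t-1$. On $\cE$ they are at most $t$. Since $k-2t=n-2d\geq2$, the two spaces are orthogonal. The space $\Delta^*\cE$ is defined by $N_R=N_{\bar ZR}=t$. So the same argument, with $Z$ and $\bar Z$ interchanged, gives $H_1\Delta^*\cE\perp\Delta^*\cE$. That is, $H_2\cE\perp\cE$.

Thus $H_1\cE$ lies in the range of $\Pi_1-\Pi_1\Pi_2$, and is annihilated by $H_2$. Likewise $H_2\cE$ is annihilated by $H_1$. The orthogonal sum $\mathcal F=\cE\oplus H_1\cE\oplus H_2\cE$ is therefore invariant under $H_1$ and $H_2$. For $\xi\in\cE$, the operator $H_1+H_2$ acts by
\[
\xi\mapsto H_1\xi+H_2\xi,\qquad H_1\xi\mapsto\xi,\qquad H_2\xi\mapsto\xi.
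\]
So its eigenvalues on $\mathcal F$ lie in $\{0,\pm\sqrt2\}$. On $\mathcal F^\perp$ we have $\Pi_1\Pi_2=0$, so its eigenvalues there lie in $\{0,\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:oddgraph}
If $d\geq3$ is odd, then $q(K(2d+1,d))\leq5$.
\end{lemma}
\begin{proof}
Let $\Omega=[3,2d+1]$, and work in the exterior algebra of $\R^\Omega$. Let $u$ be the normalized all-ones vector, and let $Y$ be the matrix $Y_{u^\perp}$ on $\Lambda^{d-1}$. Let $W$ be the matrix of $\eps(u)\colon\Lambda^{d-2}\to\Lambda^{d-1}$. By Lemma \ref{lem:star}, $Y$ is symmetric, it is non-zero exactly at disjoint pairs, and $Y^2=I-\nu(u)=I-WW^T$.

The vertices of $K(2d+1,d)$ have the four forms $\{1\}\cup A$, $\{2\}\cup A$, $\Omega\setminus A$ and $\{1,2\}\cup B$. Here $A,B\subseteq\Omega$, $|A|=d-1$ and $|B|=d-2$. With this indexing,
\[
M=\begin{bmatrix}O&Y&I&O\\Y&O&I&O\\I&I&O&\sqrt2\,W\\O&O&\sqrt2\,W^T&O\end{bmatrix}\in\cS(K(2d+1,d)).
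\]
Let $\xi$ run over an orthonormal eigenbasis of $Y$. If $Y\xi=\pm\xi$, then $W^T\xi=0$. The three copies of $\xi$ then span an invariant subspace, on which $M$ has the eigenvalues $\pm(2,-1,-1)$. If $Y\xi=0$, then $WW^T\xi=\xi$. The three copies of $\xi$ and the unit vector $W^T\xi$ then span an invariant subspace. On it, $M$ is a star with weights $1,1,\sqrt2$, with eigenvalues $0,0,\pm2$. The orthogonal complement of all these subspaces is the kernel of $W$ in the last block, where $M$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
For (i), use the projection given by Lemma \ref{lem:interval} for the interval $[0,b]$. For (ii) and (iii), let $X$ be the matrix given for $[a,b]$. If $a$ is even, then $X$ is symmetric, and if $a$ is odd, then $\ii X$ is Hermitian. In both cases the square is a projection, so the eigenvalues lie in $\{0,\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
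Lemma \ref{lem:odd} proves everything except the case $j=d$ with $n\leq2d+2$. If $d=1$, the graph is complete. Let $d\geq3$. For $n=2d$ the graph is a perfect matching. For $n=2d+1$ use Lemma \ref{lem:oddgraph}, and for $n=2d+2$ use Lemma \ref{lem:odd}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Choose $S$ and $T$ with $|S\cap T|=3d-n$. They are distinct and non-adjacent, and their only common neighbor is $[n]\setminus(S\cup T)$. Now apply Lemma \ref{lem:walk} and Theorem \ref{thm:interval}.

(ii) Suppose $M\in\cS(K(2d+1,d))$ and $q(M)\leq3$. Label each edge $\{S,T\}$ by the element outside $S\cup T$. Consider a walk from $S$ to $T$ with three distinct labels $x,y,z$, in this order. Then $S\cap T=\{y\}$, and the elements outside $S\cup T$ are $x$ and $z$. As $d\geq3$, the vertices $S$ and $T$ are at distance three. The two inner vertices of a shortest path between them are disjoint, and each contains $x$ or $z$. So there are exactly two shortest paths, with labels $x,y,z$ and $z,y,x$. By Lemma \ref{lem:walk}, they have opposite weights.

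Now fix a vertex $S$. Choose orderings $x_1,\ldots,x_d$ of $S$ and $y_0,\ldots,y_d$ of its complement. The labels
\[
y_0,x_1,y_1,\ldots,x_d,y_d
\]
define a closed walk from $S$, whose vertex after $2i$ steps is $\{y_0,\ldots,y_{i-1},x_{i+1},\ldots,x_d\}$. By the previous paragraph, interchanging two consecutive terms of either ordering negates the weight of this walk. Reversing both orderings takes $\binom d2+\binom{d+1}2=d^2$ interchanges, so it also negates the weight. But the result is the original walk traversed backwards, which has the same non-zero weight because $M$ is symmetric. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $N=\binom nd$.

(i) We use the following form of Baranyai's theorem \cite{baranyai}. If $N=m_1+\cdots+m_s$ with positive integers $m_i\leq n/d$, then the $d$-subsets can be partitioned into classes of sizes $m_1,\ldots,m_s$, each consisting of pairwise disjoint sets. Here $N\geq2n\geq2d(2d+1)$, so $N$ is a sum of terms equal to $2d+1$ or $2d+2$. Both are at most $n/d$. The resulting classes are cliques of $J(n,d,L)$. A $d$-subset meets at most $d$ members of any class, so Theorem \ref{thm:cliques} applies.

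(ii) The case $(n,d)=(7,3)$ is contained in \cite[Theorem 27]{FGHP}. We divide the rest into four cases.

\emph{Case 1: $n=2d$.} The matrix $Y=Y_{\R^n}$ is a signed permutation matrix for the map $S\mapsto[n]\setminus S$. For real orthonormal vectors $v_1,\ldots,v_{d-2}$, let $B=\prod_{i=1}^{d-2}(2\nu(v_i)-I)$. This is a symmetric orthogonal matrix, and $B(S,T)=0$ if $\partial(S,T)>d-2$. If $\partial(S,T)\leq d-2$, the vectors chosen at the end of the proof of Lemma \ref{lem:interval}, with $a=0$ and $b=d-2$, give $B(S,T)=\pm1$. By genericity, we may assume that all these entries are non-zero. Then the orthogonal matrix $YB$ is non-zero exactly where $\partial(S,T)\geq2$. By Lemma \ref{lem:star}, $Y^T=(-1)^dY$ and $BY=(-1)^{d-2}YB$. Hence $YB$ is symmetric, with eigenvalues $\pm1$.

\emph{Case 2: $d=2$ and $n\in\{7,8\}$.} A real $4$-form $\phi$ defines a symmetric operator $X_\phi$ on real $2$-forms by $\langle X_\phi\alpha,\beta\rangle=\langle\phi,\alpha\wedge\beta\rangle$. Its $(S,T)$-entry is $\pm\phi_{S\cup T}$ if $S\cap T=\emptyset$, and zero otherwise. For the $G_2$-invariant $4$-form on $\R^7$, it has exactly two eigenvalues, with multiplicities $7$ and $14$. For the $\operatorname{Spin}(7)$-invariant $4$-form on $\R^8$, it has exactly two eigenvalues, with multiplicities $7$ and $21$ (see \cite{bryant} for both facts). Rotating $\phi$ preserves the spectrum of $X_\phi$. By genericity, some rotation makes all coefficients of $\phi$ non-zero.

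\emph{Case 3: $d=2$ and $n\geq9$.} Partition the edges of $K_n$ into matchings of size $\lfloor n/2\rfloor$. These are cliques of $\overline{J(n,2)}$, and a pair meets at most two members of a matching. So Theorem \ref{thm:cliques} applies if $n\geq10$. If $n=9$, the matchings have size four, and each point is missed by exactly one of them. For distinct matchings $B_i$ and $B_l$, the member of $B_l$ through the point missed by $B_i$ meets only one member of $B_i$. So Theorem \ref{thm:cliques} applies again.

\emph{Case 4: $d\geq3$, $n>2d$ and $n\geq8$.} Following Graham and Sloane \cite{GS}, let $B_s$ consist of the $d$-subsets with sum congruent to $s$ modulo $n$. Each $B_s$ is a clique of $\overline{J(n,d)}$. In $J(n,d)$, a vertex has at most $d$ neighbors in $B_s$, since the element removed determines the element added. By Theorem \ref{thm:cliques}, it suffices to prove that $|B_s|>2d$.

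Let $c(\omega)$ be the coefficient of $t^d$ in $\prod_{x\in[n]}(1+t\omega^x)$. Then $n|B_s|=\sum_{\omega^n=1}\omega^{-s}c(\omega)$. If $\omega$ has order $k>1$, the product equals $(1-(-t)^k)^{n/k}$. So $c(\omega)=0$ unless $k$ divides $d$, and in that case $|c(\omega)|=\binom{n/k}{d/k}\leq N^{1/k}$. For $(n,d)=(8,3)$ this gives $|B_s|=7$. In general it gives
\[
n|B_s|\geq N-(d-1)\sqrt N.
\]
If $d=3$ and $n\geq9$, then $N\geq28n/3>64$, so $n|B_s|>3N/4\geq7n$. If $d\geq4$, then $N\geq\binom n4\geq7dn/2>7d^2$, so $n|B_s|>(1-1/\sqrt7)N>2dn$.
\end{proof}

\subsection{Ancillary results}\label{sec:anc}
We collect what the main theorems say about Kneser graphs.

\begin{cor}
Let $d\geq2$ and $n>2d$. Then $q(K(n,d))\leq5$, and $q(K(n,d))\leq3$ if $d$ is even or $n>3d$. Moreover, $q(K(n,d))=3$ if $d$ is even and $n<3d$, and $q(K(n,d))=2$ if $n\geq2d(d+1)$. \qed
\end{cor}

For the odd graphs $K(2d+1,d)$, which are distance-regular of diameter $d$, the construction gives a signing.

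\begin{cor}
Let $d\geq2$. Then $\dot q(K(2d+1,d))=3$ if and only if $d$ is even.
\end{cor}
\begin{proof}
Let $U$ be the orthogonal complement of the all-ones vector. Its minors $p_K$ are $\pm1/\sqrt{2d+1}$. For even $d$, Lemma \ref{lem:star} shows that $\sqrt{2d+1}\,Y_U$ is a signed adjacency matrix with eigenvalues in $\{0,\pm\sqrt{2d+1}\}$. The lower bounds are in Theorem \ref{thm:sharp}.
\end{proof}

It was asked in \cite[Section 7]{FGHP} whether a primitive strongly-regular graph and its complement can both have $q=2$. Theorems \ref{thm:interval}(i) and \ref{thm:dense}(ii) give infinitely many examples.

\begin{cor}
For $n\geq7$, the primitive strongly-regular graph $G=J(n,2)$ satisfies $q(G)=q(\overline G)=2$. \qed
\end{cor}

\section{The Hamming graphs}\label{sec:hamming}
It is proved in \cite[Section 6]{FGHP} that $q(H(d,n))\geq3$ for $d\geq2$ and $n\geq3$. In matrix terms, \cite[Conjecture 1]{FGHP} asserts that for $d\geq3$ there is no $M\in\cS(H(d,3))$ such that $M^d$ vanishes at every pair of vertices at distance $d$.

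\begin{theorem}\label{thm:hamming}
Let $d\geq3$.
\begin{enumerate}
\item[(i)] There is $M\in\cS(H(d,3))$ such that $M^d$ vanishes at every pair of vertices at distance $d$. Moreover, $q(H(3,3))=3$.
\item[(ii)] We have $\dot q(H(d,n))\geq4$ for all $n\geq3$, and $\dot q(H(d,4))=4$.
\item[(iii)] There is $n_0(d)$ such that $q(H(d,n))=d+1$ for all $n\geq n_0(d)$.
\end{enumerate}
\end{theorem}

The signing in (ii) couples two copies of the hypercube recursion of \cite{ahmadi,huang}. The form of its spectrum was suggested by the free-fermion models of \cite{ECF,fendley}.

\begin{proof}
(i) Let $B=I-\frac23J$, where $J$ is the $3\times3$ all-ones matrix. The eigenvalues of $B$ are $\pm1$. Put
\[
A=\begin{bmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{bmatrix},\qquad D_1=\diag(1,2,-3),\qquad D_2=\diag(5,-4,-1),
\]
where $(a_1^2,a_2^2,a_3^2)=(14,122/7,2/7)$. Then
\[
M_3:=A\otimes I\otimes I+D_1\otimes B\otimes I+D_2\otimes I\otimes B\in\cS(H(3,3)).
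\]
Diagonalizing $B$ shows that $M_3$ is similar to a direct sum of matrices $A+D$ with $D=\pm D_1\pm D_2$. The diagonal $(\delta_1,\delta_2,\delta_3)$ of $D$ is $\pm(6,-2,-4)$ or $\pm(-4,6,-2)$. In all four cases,
\[
\sum_i\delta_i=0,\qquad\sum_i\delta_i^2=56,\qquad\sum_i\delta_ia_i^2=\delta_1\delta_2\delta_3=\pm48.
\]
Hence $\trace(A+D)=0$, $\trace((A+D)^2)=\trace(A^2)+56$ and $\det(A+D)=2a_1a_2a_3$. So the four matrices have the same characteristic polynomial, and $q(M_3)\leq3$. With the lower bound quoted above, $q(H(3,3))=3$. By Lemma \ref{lem:walk}, $M_3^3$ vanishes at distance three.

For $d>3$, let $A'$ be the adjacency matrix of $H(d-3,3)$ and put $M=M_3\otimes I+I\otimes A'$. If $(x,x')$ and $(y,y')$ are at distance $d$, the corresponding entry of $M^d$ is $\binom d3M_3^3(x,y)\,(A')^{d-3}(x',y')=0$.

(ii) Suppose a signed adjacency matrix of $H(d,n)$ has at most three distinct eigenvalues. Take a coordinate copy of $H(3,3)$, with vertex set $\mathbb Z_3^3$. It contains all shortest paths between its vertices. By Lemma \ref{lem:walk}, the six shortest paths from $x$ to $x+(1,1,1)$ have weights $\pm1$ with sum zero, so their product is $-1$. The product over all $27$ choices of $x$ is also $-1$. But each edge of the copy lies on exactly six of these paths, one for each ordering of the three directions. So the product is $1$, a contradiction.

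For the construction, let $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$. Put $X_1=X\otimes I_2$, $X_2=I_2\otimes X$, $Z_1=Z\otimes I_2$ and $Z_2=I_2\otimes Z$. Starting from $P_0=Q_0=[0]$, define
\[
P_{d+1}=X_1(X_2+Z_2)\otimes I+Z_1\otimes P_d,\qquad Q_{d+1}=Z_1X_2\otimes I+Z_2\otimes Q_d.
\]
The matrices $X_1(X_2+Z_2)$ and $Z_1X_2$ are signings of a $4$-cycle and of the complementary matching in $K_4$. By induction, $P_d$ and $Q_d$ have disjoint supports, and $P_d+Q_d$ is a signed adjacency matrix of $H(d,4)$. In each recursion the two summands anticommute, so $P_d^2=2dI$ and $Q_d^2=dI$. Consequently $C_d:=P_dQ_d+Q_dP_d$ commutes with $P_d$ and $Q_d$. With $W=X_1Z_1Z_2X_2$, we have
\[
C_{d+1}=2W\otimes I+2X_1\otimes Q_d+2X_2\otimes P_d+Z_1Z_2\otimes C_d.
\]
Both $W$ and $Z_1Z_2$ anticommute with $X_1$ and $X_2$. Also $W^2=I$ and $WZ_1Z_2=Z_1Z_2W=-X_1X_2$. So in $C_{d+1}^2$, the two middle summands give the cross term $4X_1X_2\otimes C_d$, the two outer summands give its negative, and all other cross terms vanish. Thus $C_{d+1}^2=(12d+4)I+I_4\otimes C_d^2$, and $C_d^2=(6d^2-2d)I$ by induction. Since $(P_d+Q_d)^2=3dI+C_d$, every eigenvalue of $P_d+Q_d$ is one of the four numbers
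\[
\pm\sqrt{3d\pm\sqrt{6d^2-2d}}.
\]

(iii) The adjacency matrix gives $q(H(d,n))\leq d+1$. Let $M\in\cS(H(d,n))$, and order the vertices of $K_n$. Identify each box $\{x_1<y_1\}\times\cdots\times\{x_d<y_d\}$ with $\{0,1\}^d$, preserving the order in each coordinate. Color the box by the pattern of signs of $M$ on its edges. The number of colors depends only on $d$. By the product Ramsey theorem \cite{GRS}, for $n\geq n_0(d)$ there are $3$-element sets $T_1,\ldots,T_d$ such that all boxes in $T_1\times\cdots\times T_d$ have the same color.

Write $T_l=\{x<y<z\}$. Take two such boxes that use $\{x,y\}$ and $\{y,z\}$ in coordinate $l$ and agree elsewhere. They share a facet, so the common sign pattern is the same on the two facets of $\{0,1\}^d$ perpendicular to direction $l$. This holds for every $l$, so parallel edges of these boxes have equal signs. All $d!$ shortest paths between opposite corners of such a box therefore have weights of the same sign. By Lemma \ref{lem:walk}, $q(M)\geq d+1$.
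\end{proof}

The complements of some hypercubes were shown to have $q=2$ in \cite[Section 6]{FGHP}, and the general case was posed there as a question.

\begin{cor}
For every $d\geq2$, we have $q(\overline{H(d,2)})=2$.
\end{cor}
\begin{proof}
The two parity classes are cliques of size $2^{d-1}$, and each vertex has $d$ non-neighbors in the other class. For $d\geq5$, Theorem \ref{thm:cliques} applies. For $d=2$, the graph is a perfect matching. The edges between the two classes form a perfect matching if $d=3$, and a copy of $H(4,2)$ if $d=4$. In both cases they are the pattern of an orthogonal matrix $Q$ of order $2^{d-1}$, by \cite{huang} when $d=4$. By genericity, there is a symmetric orthogonal matrix $X$ of trace zero such that neither $X$ nor $Q^TXQ$ has a zero off-diagonal entry. Then $\left[\begin{smallmatrix}X&Q\\Q^T&-Q^TXQ\end{smallmatrix}\right]$ has the required pattern, and its square is $2I$.
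\end{proof}

\section{Summary and further questions}\label{sec:summary}
Every generalized Johnson graph has $q_\C\leq3$, and has $q\leq5$ outside a narrow range of parameters. For Hamming graphs, the value $d+1$ is correct for large alphabets, while four eigenvalues suffice for an alphabet of size four. Our arguments leave the following cases unsettled.

\textbf{Questions related to the Johnson scheme:} We have not proved an absolute bound on the real parameter $q(J(n,d,j))$ for all odd $j$ with $n/4\leq j<d$ and $n\leq2d+2$. Is there an absolute bound that covers these graphs, or even all graphs $J(n,d,L)$? Theorems \ref{thm:odd} and \ref{thm:sharp} also leave open whether five can be lowered to four. For even $d$ and $3d\leq n<2d(d+1)$, it remains in general to decide whether $q(K(n,d))$ is $2$ or $3$. The smallest such graph is $K(6,2)$, the only complement of a Johnson graph for which we have not determined $q$.

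\textbf{Questions related to Hamming graphs:} Is $q(H(d,n))$ bounded as $d\to\infty$ for every fixed $n$? This is now known for $n=2$ and $n=4$. It would also be of interest to find the order of growth of the least $n_0(d)$ in Theorem \ref{thm:hamming}(iii).

\end{document}
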